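# Entropy of quantum antiferromagnets: the third law and power bounds at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantum Heisenberg antiferromagnet on the cubic lattice, in any dimension and for any spin. We prove that the entropy per site at low temperature $T$ is at most $C\,T\log^2(1/T)$, uniformly in the volume. In particular, the model obeys the third law of thermodynamics.

For a large class of XXZ Hamiltonians on arbitrary graphs, we bound the entropy in terms of the ground state magnetization curve. As a corollary, residual entropy is possible only at a field where the magnetization jumps.

For hard-core bosons in dimension $d\ge2$ there are no exceptional fields. With arbitrary bounded potentials the entropy per site is at most $(\log(1/T))^{-d+o(1)}$, and this exponent is optimal.

## 1. Introduction

A *spin system* is a finite graph with vertex set $\Lambda$, together with operators $S^1_x,S^2_x,S^3_x$ of spin $s_x\in\{\frac12,1,\frac32,\dots\}$ at each vertex. We write $n=|\Lambda|$ and $N=\sum_x 2s_x$. Given a Hamiltonian $H$ and a temperature $T=1/\beta$, the *Gibbs state* and its *entropy* are
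$$\rho=\frac{e^{-\beta H}}{\operatorname{Tr}e^{-\beta H}},\qquad \operatorname{Ent}(T)=-\operatorname{Tr}\rho\log\rho .$$
A sequence of systems with $n\to\infty$ obeys the *third law* if its *residual entropy*
$$\lim_{T\to0}\ \limsup_{n\to\infty}\ \operatorname{Ent}(T)/n$$
is zero.

Our main example is the *antiferromagnet* on the torus $(\mathbb Z/L)^d$, with $L\ge4$ even and all spins equal to $s$:
$$H=\sum_{xy}\big(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\big),\qquad 0<\Delta\le1. \tag{1}$$
The sum is over edges, and $\Delta=1$ is the Heisenberg model.

The Heisenberg model has a unique ground state on each such torus [LM]. This does not imply the third law, since the limits are taken in the other order: there might be exponentially many eigenvalues within $o(n)$ of the lowest one. The difficulty was pointed out by Griffiths [G] and analyzed by Aizenman and Lieb [AL].

The third law is known for Ising ferromagnets [L], and under clustering hypotheses uniform in the temperature [NT]. For the Heisenberg ferromagnet, whose ground states are explicit, even the low temperature asymptotics of the free energy are known [CGS, NS, Kl]. For the antiferromagnet, spin wave theory predicts an entropy of order $T^d$ when $d\ge2$ [An, Ku]. Recent results give a spectral gap proportional to an added staggered field [RT, BGLW], but that gap vanishes with the field. We know of no published proof of the third law for the Heisenberg antiferromagnet in dimension $d\ge2$, with or without a rate. Our first result is the following.

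**Theorem 1.** *Consider the antiferromagnet (1), with any $d\ge1$ and any spin $s$. For $0<T\le 2sd\Delta/e$,*
$$\frac{\operatorname{Ent}(T)}{n}\le\frac{32\,T}{d\Delta}\,\log^2\frac{2sd\Delta}{T}.$$

For chains of half-integer spin the entropy is expected to be linear in $T$ [Af], so the exponent should be sharp in that case. For $d\ge2$ we do not reach the predicted exponent $d$.

Brandão and Cramer [BC] derived entanglement bounds from a power bound on the specific heat, and asked for rigorous results on that hypothesis. Theorem 1 proves it in integrated form, which suffices for their conclusion; see Corollary 2.1.

Our second result needs no lattice. A Hamiltonian is *admissible* if it has the form
$$H=-\sum_{xy}J_{xy}\big(S^1_xS^1_y+S^2_xS^2_y-\Delta_{xy}S^3_xS^3_y\big)-\sum_xb_xS^3_x \tag{2}$$
with $J_{xy}\ge0$, $|\Delta_{xy}|\le1$ and $b_x\in\mathbb R$. The Hamiltonian (1), and the Heisenberg antiferromagnet on any bipartite graph, become admissible after rotating one sublattice by $\pi$ about the third axis.

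The *magnetization* $M=\sum_xS^3_x$ commutes with $H$. Let $E(h)$ be the lowest eigenvalue of $H-hM$. For $h>0$, set
$$\omega(h)=\frac{2E(0)-E(h)-E(-h)}{Nh}\ge0 .$$
This number measures how much the ground state magnetization varies over the fields in $[-h,h]$.

**Theorem 2.** *Let $H$ be admissible, let $h,T>0$, and set $\varepsilon=\omega(h)+9T/h$. If $\varepsilon\le1/e$ then*
$$\operatorname{Ent}(T)\le32\,N\varepsilon\log^2(1/\varepsilon).$$

Thus the third law holds at every field where the magnetization is continuous (Corollary 2.2).

When all spins are $\frac12$ and $\Delta_{xy}=0$, the Hamiltonian (2) describes hard-core bosons. In this case we remove the continuity condition.

**Theorem 3.** *Given $d\ge2$ and $\kappa\ge1$, there exist $C$ and $\beta_0$ such that the following holds. Consider (2) on $(\mathbb Z/L)^d$ with $s_x=\frac12$, $\Delta_{xy}=0$, $1/\kappa\le J_{xy}\le\kappa$ and $|b_x|\le\kappa$. If $\beta\ge\beta_0$ and $L\ge(\log\beta)^{d+1}$ then*
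$$\frac{\operatorname{Ent}(1/\beta)}{n}\le C\,\frac{(\log\log\beta)^{d+1}}{(\log\beta)^{d}}.$$

Example 6.3 shows that the power of $\log\beta$ cannot be improved.

In Section 2 we fix notation and state Theorem 4, which bounds the entropy by the cost of twisting a trace. Section 3 derives a differential inequality for that trace from the Lee–Yang property. In Section 4 we integrate the inequality. Section 5 estimates the cost of the twist and proves Theorems 1 and 2. Section 6 proves Theorem 3 by a separate argument with loops. Section 7 lists what remains open.

## 2. Review and results

Write $E_0=E(0)$ and
$$\Gamma(\beta)=\log\operatorname{Tr}e^{-\beta(H-E_0)}.$$
This function is nonnegative, nonincreasing and convex, and $\operatorname{Ent}(1/\beta)=\Gamma(\beta)-\beta\Gamma'(\beta)$. Convexity gives $-\beta\Gamma'(\beta)\le2\Gamma(\beta/2)-2\Gamma(\beta)$. Hence
$$\Gamma(\beta)\le\operatorname{Ent}(1/\beta)\le2\,\Gamma(\beta/2). \tag{3}$$

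Matrices are written in the standard eigenbasis of the operators $S^3_x$. We use $\le$ for the order of self-adjoint operators and $\preceq$ for the entrywise order.

Let $S^\pm=\sum_x(S^1_x\pm iS^2_x)$. The operator $S^++S^-$ has norm $N$. Its eigenvalue $N$ is simple, with a unit eigenvector $\psi$ whose coordinates are all at least $2^{-N/2}$. Let $P$ be the projection onto $\psi$. For $\lambda\ge0$, the *wall* of strength $\lambda$ is
$$V_\lambda=\exp\big(\lambda(S^++S^--N)\big).$$
It interpolates between $V_0=I$ and the rank one operator $P$.

We may regard the spin at $x$ as the symmetric subspace of $2s_x$ spins $\frac12$, which we call *qubits*. The embedding is an isometry with nonnegative entries. For one qubit, the entries of $V_\lambda$ are $(1\pm e^{-2\lambda})/2$ and those of $P$ are $1/2$. We therefore have
$$P\le V_\lambda\le I,\qquad 0\preceq V_\lambda\preceq(1+e^{-2\lambda})^NP. \tag{4}$$

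Fix an admissible $H$ and $\tau>0$. Set $K=e^{-\tau H}$ and $K_t=Ke^{tM}$. These matrices are symmetric and positive definite. They have nonnegative entries because the off-diagonal entries of $H$ are nonpositive. Define
$$\Phi(\lambda_1,\lambda_2,t)=\log\operatorname{Tr}\big(V_{\lambda_1}K_{-t}V_{\lambda_2}K_t\big).$$
The trace is a nonnegative combination of exponentials of $t$, so $\Phi$ is convex in $t$. Transposition shows that $\Phi$ is even in $t$. Cyclicity then shows that it is symmetric in $\lambda_1,\lambda_2$. Using the first part of (4), we get
$$\Phi(\lambda_1,\lambda_2,t)\ge\Phi(\lambda_1,\lambda_2,0)\ge2\log\langle\psi,K\psi\rangle. \tag{5}$$

The *twist cost* is
$$D(\tau)=\sup_{\lambda_1,\lambda_2\ge0}\big(\Phi(\lambda_1,\lambda_2,1)-\Phi(\lambda_1,\lambda_2,0)\big).$$
It is the response to a field equal to $1/\tau$ on one half of the imaginary time circle and to $-1/\tau$ on the other half.

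**Theorem 4.** *Let $H$ be admissible. If $D(\tau)\le\varepsilon N$ with $0<\varepsilon\le1/e$, then*
$$\Gamma(2\tau)\le16\,N\varepsilon\log^2(1/\varepsilon).$$
*Consequently, at $T=1/(4\tau)$ we have $\operatorname{Ent}(T)\le32\,N\varepsilon\log^2(1/\varepsilon)$.*

We now give two consequences of the theorems in the introduction.

**Corollary 2.1.** *For the antiferromagnet (1) there exists $C=C(d,s,\Delta)$ such that the following hold.*

1. *For small $u>0$, the number of eigenvalues of $H$ below $E_0+un$ is at most $\exp(Cn\sqrt u\log(1/u))$.*
2. *Let $L$ be large and even. If a translation invariant state on $\mathbb Z^d$ has energy per site within $1/L$ of the minimum, then its restriction to a cube of side $L$ has entropy at most $CL^{d-1/2}\log L$.*

*Proof.* Let $\sigma$ be a density matrix with $\operatorname{Tr}\sigma H\le E_0+un$. The Gibbs variational principle bounds its entropy by $\beta un+\Gamma(\beta)$. Take $\beta=u^{-1/2}\log(1/u)$. By (3) and Theorem 1, the entropy is at most $Cn\sqrt u\log(1/u)$.

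For the first item, let $\sigma$ be the normalized spectral projection. For the second, regard the cube as a torus. This changes $O(L^{d-1})$ bonds, and $E_0/L^d$ is within $O(1/L)$ of the minimal energy per site. The restricted state therefore has $u=O(1/L)$. ∎

**Corollary 2.2.** *Let $H_k$ be admissible Hamiltonians with uniformly bounded spins. Assume that $E_k(b)/N_k\to g(b)$ for all $b\in\mathbb R$. If $g$ is differentiable at $b$, then the sequence $H_k-bM$ obeys the third law. This covers all but countably many $b$. For almost every $b$,*
$$\limsup_k\ \operatorname{Ent}(T)/n_k=O\big(\sqrt T\log^2(1/T)\big).$$

*Proof.* Apply Theorem 2 to $H_k-bM$ with $h=\sqrt T$. As $k\to\infty$, $\omega(h)$ tends to $(2g(b)-g(b+h)-g(b-h))/h$. This is $o(1)$ as $h\to0$ if $g$ is differentiable at $b$. Since $g$ is concave, it is differentiable outside a countable set, and the quotient is $O(h)$ for almost every $b$. ∎

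**Example 2.3.** Uncoupled spins in zero field have a magnetization jump and positive residual entropy, so jumps must be excluded in Corollary 2.2.

Admissibility is also needed. The spin $\frac12$ Heisenberg antiferromagnet on a tetrahedron has two singlet ground states, separated by a gap from the other states. On a disjoint union of tetrahedra the magnetization vanishes for all small fields, yet the residual entropy is $\frac14\log2$. ⋄

## 3. Stable polynomials

For complex $p,q$, let $W(p,q)=\exp(pS^++qS^-)$. Define the entire function
$$F(p_1,q_1,p_2,q_2)=\operatorname{Tr}\big(W(p_1,q_1)\,K\,W(p_2,q_2)\,K\big).$$
Its Taylor coefficients are nonnegative, and $F(0)=\operatorname{Tr}K^2>0$. Since $e^{tM}S^\pm e^{-tM}=e^{\pm t}S^\pm$ and $M$ commutes with $K$, we have
$$F(\zeta p_1,\zeta^{-1}q_1,\zeta p_2,\zeta^{-1}q_2)=F(p_1,q_1,p_2,q_2)\qquad(\zeta\in\mathbb C\setminus\{0\}), \tag{6}$$
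$$\Phi(\lambda_1,\lambda_2,t)=\log F(\lambda_1e^t,\lambda_1e^{-t},\lambda_2,\lambda_2)-N(\lambda_1+\lambda_2). \tag{7}$$

The next lemma is a form of the quantum Lee–Yang theorem of Asano [As] and Suzuki and Fisher [SF]; see also [WBGL]. We include a proof, by Asano's contraction method, because our fields are complex in two directions and depend on imaginary time. The quadratic form criterion used in it is from [COSW].

**Lemma 3.1.** *If $p_1,q_1,p_2,q_2$ have positive real parts then $F(p_1,q_1,p_2,q_2)\ne0$.*

*Proof.* Call a polynomial *stable* if it has no zero at which all variables have positive real part. By Hurwitz's theorem, a locally uniform limit of stable polynomials is stable or zero.

*Contraction.* Let $a_0+a_1u+a_2v+a_3uv$ be stable, where the $a_j$ are polynomials in other variables. Fix those variables in the right half plane and substitute $u=v=(1+\xi)/(1-\xi)$. Then
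$$a_0(1-\xi)^2+(a_1+a_2)(1-\xi^2)+a_3(1+\xi)^2$$
has no root with $|\xi|<1$. Its constant term $\alpha=a_0+a_1+a_2+a_3$ is therefore nonzero. The coefficient $\alpha'=a_0-a_1-a_2+a_3$ of $\xi^2$ satisfies $|\alpha'|\le|\alpha|$. Thus
$$\tfrac12(\alpha+r\alpha')=\tfrac{1+r}2(a_0+a_3)+\tfrac{1-r}2(a_1+a_2) \tag{8}$$
is stable for $0\le r<1$. Letting $r\to1$, we see that $a_0+a_3$ is stable or zero.

The *symbol* of an operator $A$ on qubits is $\sum_{\eta,\eta'}A(\eta,\eta')z^\eta w^{\eta'}$, where $\eta,\eta'$ are strings of zeros and ones. Let $\mathcal L$ be the class of operators whose symbol is stable or zero. It is closed under limits and tensor products. It is also closed under products, since the symbol of $AB$ is obtained from the product of the two symbols by contractions with $r=1$. Finally, applying (8) with $r=e^{-2\lambda}$ to each pair $(z_i,w_i)$ gives
$$\operatorname{Tr}(V_\lambda A)\ne0\qquad\text{for }\lambda>0,\ A\in\mathcal L\setminus\{0\}. \tag{9}$$

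*One qubit.* For real $b$, the operator $e^{bS^3}$ has symbol $e^{-b/2}+e^{b/2}zw$, which is stable. For $\operatorname{Re}p\ge0$, the operator $I+pS^+$ has the stable symbol $z(z^{-1}+w+p)$. The case of $I+qS^-$ is similar.

*Two qubits.* For $\theta\ge0$, the symbol of $\exp\theta(S^1_1S^1_2+S^2_1S^2_2-\Delta S^3_1S^3_2)$ is
$$a(1+z_1z_2w_1w_2)+b(z_1w_1+z_2w_2)+c(z_1w_2+z_2w_1),$$
where $a=e^{-\theta\Delta/4}$ and $b\pm c=e^{\theta(\Delta\pm2)/4}$. The condition $|\Delta|\le1$ gives $0<b-c\le a\le b+c$. Substitute $w_i=1/v_i$ and multiply by $v_1v_2$ to obtain the quadratic form
$$Q=a(z_1z_2+v_1v_2)+b(z_1v_2+z_2v_1)+c(z_1v_1+z_2v_2).$$
The eigenvalues of $2Q$ are $a+b+c$, $a-b-c$, $b-a-c$ and $c-a-b$. Only the first is positive.

Suppose $Q(x+iy)=0$ for real vectors $x,y$, with $x$ having positive coordinates. Then $Q(x)=Q(y)>0$ and $x,y$ are $Q$-orthogonal. So $Q$ is positive definite on a plane, a contradiction. The symbol is thus stable.

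*Conclusion.* Replace each spin operator by the sum of the operators of its qubits. Then $H$ is an admissible Hamiltonian on qubits. By the Trotter formula, $K$ and $W(p_i,q_i)$ belong to $\mathcal L$.

The projection $\Pi$ onto the product of the symmetric subspaces also belongs to $\mathcal L$. Indeed, it is the limit as $\theta\to\infty$ of $\exp\theta\sum(\mathbf S_i\cdot\mathbf S_j-\frac14)$, summed over pairs of qubits at a common vertex.

Apply (9) to the nonzero operator $\Pi W(p_1,q_1)KW(p_2,q_2)K$ and let $\lambda\to0$. This exhibits $F$ as a locally uniform limit of functions without zeros in our domain. As $F$ is not identically zero, Hurwitz's theorem completes the proof. ∎

We now use the principle that real stable functions have negative correlations (see [BBL]). Together with the symmetry (6), it bounds the interaction of the two walls by the response to the twist.

**Lemma 3.2.** *For $\lambda_1,\lambda_2>0$ and $t\in\mathbb R$,*
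$$\lambda_1\lambda_2\,\frac{\partial^2\Phi}{\partial\lambda_1\partial\lambda_2}\le\frac{\partial^2\Phi}{\partial t^2}.$$

*Proof.* We first claim that, when all four arguments are positive,
$$\partial_{p_1}\partial_{p_2}\log F\le0,\qquad\partial_{q_1}\partial_{q_2}\log F\le0. \tag{10}$$

Lemma 3.1 and (6) with $\zeta=-i$ show that $F\ne0$ whenever $\operatorname{Im}p_j>0$ and $\operatorname{Im}q_j<0$ for $j=1,2$. Fix $q_1,q_2>0$. By Hurwitz's theorem, $F\ne0$ whenever $\operatorname{Im}p_1,\operatorname{Im}p_2>0$.

On one qubit,
$$W(p,q)=\cosh\sqrt{pq}+\frac{\sinh\sqrt{pq}}{\sqrt{pq}}\,(pS^++qS^-).$$
Hence $F$ has order at most $\frac12$ as a function of $p_1$. For $\operatorname{Im}p_2>0$, its zeros $\xi_k$ lie in the closed lower half plane. Hadamard's factorization gives
$$\partial_{p_1}\log F=\sum_k\frac1{p_1-\xi_k}.$$

Now fix $p_1>0$ and let $p_2$ be near a positive number. The displayed function has nonpositive imaginary part when $\operatorname{Im}p_2>0$, and it is real when $p_2$ is real. Its derivative in $p_2$ on the real axis is therefore nonpositive. This is the first inequality in (10). The second follows in the same way, using $\zeta=i$.

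Write $\Psi=\log F(e^{x_1},e^{y_1},e^{x_2},e^{y_2})$, and set $X_j=\partial_{x_j}+\partial_{y_j}$ and $Y_j=\partial_{x_j}-\partial_{y_j}$. By (10),
$$(X_1X_2+Y_1Y_2)\Psi=2(\partial_{x_1}\partial_{x_2}+\partial_{y_1}\partial_{y_2})\Psi\le0.$$
By (6), $Y_2\Psi=-Y_1\Psi$. Thus $X_1X_2\Psi\le Y_1^2\Psi$. In view of (7), this is the desired inequality. ∎

## 4. Proof of Theorem 4

With no walls, the trace is the partition function. With two infinitely strong walls it factorizes, because $P$ has rank one; such cuts of the time circle are also used in [RT]. Lemma 3.2 lets us pass from one extreme to the other.

*Proof of Theorem 4.* Adding a constant to $H$ changes neither $\Gamma$ nor $D$. We may thus assume $E_0=0$, so that $0\le K\le I$. Set
$$a=\langle\psi,K\psi\rangle>0,\qquad R=\log(1/\varepsilon)\ge1.$$

Since $\Phi$ is even in $t$,
$$\int_{-1}^1(1-|t|)\,\partial_t^2\Phi\,dt=2\big(\Phi(\lambda_1,\lambda_2,1)-\Phi(\lambda_1,\lambda_2,0)\big)\le2\varepsilon N.$$
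Divide the inequality of Lemma 3.2 by $\lambda_1\lambda_2$. Integrate over $[\varepsilon,R]^2$ and against the probability measure $(1-|t|)\,dt$. We find $t\in[-1,1]$ such that
$$\Phi(\varepsilon,\varepsilon,t)+\Phi(R,R,t)-2\Phi(\varepsilon,R,t)\le2\varepsilon N\log^2(R/\varepsilon). \tag{11}$$

We estimate the three terms on the left. Since $F$ has nonnegative coefficients, (7) gives
$$\Phi(\varepsilon,\varepsilon,t)\ge\Gamma(2\tau)-2\varepsilon N.$$
By (5),
$$\Phi(R,R,t)\ge2\log a.$$

For the last term, note that $W(\varepsilon e^t,\varepsilon e^{-t})\preceq W(e\varepsilon,e\varepsilon)$, and that the latter matrix has norm $e^{e\varepsilon N}$. The matrix $KV_RK$ has nonnegative entries and is positive definite. Hence
$$\Phi(\varepsilon,R,t)\le(e-1)\varepsilon N+\log\operatorname{Tr}(V_RK^2).$$
By (4) and $K^2\le K$,
$$\operatorname{Tr}(V_RK^2)\le(1+e^{-2R})^N\langle\psi,K^2\psi\rangle\le e^{\varepsilon N}a.$$
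Therefore $\Phi(\varepsilon,R,t)\le e\varepsilon N+\log a$.

Substitute these bounds into (11). The terms $\log a$ cancel, leaving
$$\Gamma(2\tau)\le\varepsilon N\big(2\log^2(R/\varepsilon)+2+2e\big).$$
Finally, $\log(R/\varepsilon)=R+\log R\le2R$ and $2+2e\le8R^2$. This proves the first claim. The second follows from (3). ∎

## 5. Proof of Theorems 1 and 2

It remains to bound the twist cost. For the antiferromagnet we use the Gaussian domination argument of Dyson, Lieb and Simon [DLS]; see also [KLS]. We repeat it to check that it allows the walls and the change of sign of the field.

**Lemma 5.1.** *For the antiferromagnet (1), in its admissible form, $D(\tau)\le n/(4d\Delta\tau)$.*

*Proof.* Starting from the admissible form, rotate the odd sublattice by $\pi$ about the first axis. The walls are unchanged, $M$ becomes $M'=\sum_x(-1)^xS^3_x$, and the Hamiltonian becomes
$$H'=-\sum_{xy}\big(S^1_xS^1_y+(iS^2_x)(iS^2_y)+\Delta S^3_xS^3_y\big).$$
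The matrices $S^1$, $iS^2$ and $S^3$ are real. For $\varphi:\Lambda\to\mathbb R$, define
$$H'(\varphi)=H'+\frac\Delta2\sum_{xy}\Big((S^3_x+\varphi_x-S^3_y-\varphi_y)^2-(S^3_x-S^3_y)^2\Big),$$
$$\mathcal Z(\varphi)=\operatorname{Tr}\big(V_{\lambda_1}e^{-\tau H'(\varphi)}V_{\lambda_2}e^{-\tau H'(-\varphi)}\big).$$
Undoing the rotation makes all entries nonnegative, and shows that $\mathcal Z(\varphi)>0$.

Cut the torus into two halves by a pair of hyperplanes bisecting edges, and identify the halves by reflection. Write $\varphi=(\varphi',\varphi'')$ accordingly. Then
$$H'(\varphi)=A(\varphi')\otimes I+I\otimes A(\varphi'')-\sum_jC_j(\varphi')\otimes C_j(\varphi''),$$
with all matrices real. Here the $C_j$ are the operators $S^1_x$, $iS^2_x$ and $\sqrt\Delta\,(S^3_x+\varphi_x)$, for $x$ adjacent to the cut. Each wall has the form $v\otimes v$ with $v$ real.

Expanding the Trotter formula expresses $\mathcal Z(\varphi)$ as a limit of finite sums $\sum_\alpha f_\alpha(\varphi')f_\alpha(\varphi'')$ with real $f_\alpha$. The Cauchy–Schwarz inequality gives
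$$\mathcal Z(\varphi',\varphi'')^2\le\mathcal Z(\varphi',\varphi')\,\mathcal Z(\varphi'',\varphi''). \tag{12}$$

Let $\gamma=1/(4d\Delta\tau)$. Among the maximizers of $\mathcal Z$ on $\{\pm\gamma\}^\Lambda$, choose one with the fewest edges $xy$ for which $\varphi_x\ne\varphi_y$. If there is such an edge, cut through it. By (12), both reflected functions are maximizers, and one of them has fewer such edges. So the chosen maximizer is constant, and $\mathcal Z\le\mathcal Z(0)$ on $\{\pm\gamma\}^\Lambda$.

For $\varphi_x=(-1)^x\gamma$ we have
$$H'(\pm\varphi)=H'\pm M'/\tau+2d\Delta\gamma^2n.$$
The inequality $\mathcal Z(\varphi)\le\mathcal Z(0)$ therefore reads
$$\Phi(\lambda_1,\lambda_2,1)-\Phi(\lambda_1,\lambda_2,0)\le4\tau d\Delta\gamma^2n=\frac n{4d\Delta\tau}.\qquad∎$$

*Proof of Theorem 1.* Take $\tau=1/(4T)$. Since $N=2sn$, Lemma 5.1 allows us to apply Theorem 4 with $\varepsilon=T/(2sd\Delta)$. ∎

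*Proof of Theorem 2.* Take $\tau=1/(4T)$ and $t=\tau h$. The hypothesis $\varepsilon\le1/e$ implies $t\ge1$.

The Hilbert space has dimension at most $2^N$, the walls have norm $1$, and $\|K_{\pm t}\|=e^{-\tau E(\pm h)}$. Hence
$$\Phi(\lambda_1,\lambda_2,t)\le N\log2-\tau E(h)-\tau E(-h).$$
Since $K\succeq0$, we also have $\langle\psi,K\psi\rangle\ge2^{-N}\operatorname{Tr}K\ge2^{-N}e^{-\tau E(0)}$. By (5),
$$\Phi(\lambda_1,\lambda_2,0)\ge-2N\log2-2\tau E(0).$$
Convexity in the last variable now yields
$$D(\tau)\le\frac{3N\log2}{\tau h}+N\omega(h)\le\varepsilon N,$$
because $12\log2<9$. Apply Theorem 4. ∎

## 6. Loops and proof of Theorem 3

In this section $H$ is as in Theorem 3, and constants depend only on $d$ and $\kappa$. An up spin is called a *particle*.

The Dyson expansion writes $\operatorname{Tr}e^{-\beta H}$ as an integral over *histories*. These are periodic paths $\eta:[0,\beta]\to\{0,1\}^\Lambda$ in which, at finitely many times, a particle hops to an empty neighbor. The density of a history with respect to its hop times is
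$$\prod_{\text{hops }xy}\frac{J_{xy}}2\ \cdot\ \exp\int_0^\beta\sum_xb_x\big(\eta_x(u)-\tfrac12\big)\,du.$$
Let $\mathbb P$ be the law of two independent histories, one red and one blue.

A site is *single* at a given time if exactly one history has a particle there. It then takes the color of that history. Otherwise the site is *neutral*. At a hop along $xy$, both $x$ and $y$ switch between single and neutral. The single time intervals, joined by the hops, thus form disjoint loops. Orient red intervals upwards and blue intervals downwards. This orients each loop consistently.

The *uncolored picture* records the sum of the two histories. It determines the loops and the weight. Each choice of orientations of the loops gives exactly one pair of histories. Given the uncolored picture, the orientations are therefore independent and uniform. This is the usual swapping symmetry of dimer models (see [Sh]).

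Let $\mathcal W$ be the number of loops with nonzero winding number around the time circle. The next proof adapts the comparison of matchings in a graph and in its double covers [Cs].

**Lemma 6.1.** *For $0<\lambda\le1$ we have $\Gamma(\beta)\le2\lambda n+\mathbb E[\mathcal W]\log(1/\lambda)$.*

*Proof.* Let $\rho_B$ be the restriction of the Gibbs state to $B\subseteq\Lambda$. Then $\operatorname{Tr}\rho_B^2$ is the expectation, in $\rho\otimes\rho$, of the operator exchanging the two copies on $B$.

In the Dyson expansion, this operator exchanges colors across $B\times\{0\}$. A loop then has two colorings if it meets $B\times\{0\}$ an even number of times, and none otherwise. Thus
$$\operatorname{Tr}\rho_B^2=\mathbb P\big[\text{every loop meets }B\times\{0\}\text{ an even number of times}\big].$$

A loop which crosses time $0$ an odd number of times has nonzero winding. Choose one crossing from each such loop. This gives a set $A$ of at most $\mathcal W$ sites such that the event above holds for $B=\Lambda\setminus A$. By Cauchy–Schwarz, $\operatorname{Tr}\rho_{\Lambda\setminus A}^2\le2^{|A|}\operatorname{Tr}\rho^2$. Hence
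$$\mathbb E[\lambda^{\mathcal W}]\le\sum_{A\subseteq\Lambda}\lambda^{|A|}\operatorname{Tr}\rho^2_{\Lambda\setminus A}\le(1+2\lambda)^n\operatorname{Tr}\rho^2.$$
Now use $\operatorname{Tr}\rho^2\le\|\rho\|=e^{-\Gamma(\beta)}$ and Jensen's inequality. ∎

**Lemma 6.2.** *For integers $3\le\ell\le L$ and for $\beta\ge1$,*
$$\frac{\mathbb E[\mathcal W]}n\le\frac{d\ell}L+\frac C{\ell^d}+\frac{\ell^{C\ell}}\beta.$$

*Proof.* Choose disjoint cubes $Q$ of side $\ell$ covering all but at most $nd\ell/L$ sites. Set $\theta=\ell^{-2d}$. Consider the windows $I_j=(j\theta,(j+1)\theta)$ for integers $1\le j\le\beta/\theta-1$. There are at least $\beta$ of them.

Cut the loops at time $0$, obtaining *strands* in the slab $\Lambda\times[0,\beta]$. Each winding loop contains a strand from time $0$ to time $\beta$. Choose one, using only the uncolored picture. Follow it from time $0$; its *tip* at level $j$ is the site where it first reaches time $j\theta$. At each level there are $\mathcal W$ tips, on distinct loops.

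Define two events.

- $\mathcal A(Q,j)$: the cube $Q$ contains at least four tips at level $j$, and no hop touches $Q$ during $I_j$.
- $\mathcal B(Q,j)$: some strand with both ends at the bottom of the slab attains its largest time at a hop inside $Q\times I_j$.

There are at most $n$ such strands, and almost surely each has a single highest hop. Therefore
$$\sum_{Q,j}\mathbb P[\mathcal B(Q,j)]\le n. \tag{13}$$
We claim that
$$\mathbb P[\mathcal A(Q,j)]\le\ell^{C\ell}\,\mathbb P[\mathcal B(Q,j)]. \tag{14}$$

We prove this by inserting hops in $Q\times I_j$. There are two kinds of moves, each realized by one hop. A *slide* moves a strand to an adjacent neutral site and preserves its color. A *cap* joins two adjacent strands of opposite colors and leaves both sites neutral.

*Choice of two tips.* Assume $\mathcal A(Q,j)$. If $Q$ has a neutral site at time $j\theta$, choose any two tips $x,y$ in $Q$. Otherwise, since $Q$ is connected, it contains adjacent sites $u,v$ on different loops; choose tips $x,y$ on two further loops. These choices use only the uncolored picture.

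With conditional probability at least $\frac14$, the colors of $x,y$ are opposite, and so are those of $u,v$ if these were chosen. Restrict to this event. In the second case, cap $u$ and $v$. In either case $Q$ now has a neutral site.

*Bringing them together.* We slide until the strands of $x$ and $y$ are adjacent, and stop as soon as this happens. First bring a neutral site next to $x$, using at most $d\ell$ slides. Then repeat the following step. Choose a neighbor $z$ of $x$ which is closer to $y$ within $Q$. Move the neutral site to $z$ along a path of length at most four, alternating between neighbors and diagonal neighbors of $x$. Such a path exists in $Q$ because $d\ge2$. Then slide $x$ to $z$.

If the path passes through $y$, it pushes $y$ next to $x$ and we stop. Otherwise the distance from $x$ to $y$ decreases by one. In all, at most $C\ell$ slides are used.

*Comparison of weights.* Cap $x$ and $y$, and then undo all the inserted hops in reverse order. We have inserted $k\le C\ell$ hops, at arbitrary increasing times in $I_j$, and the histories are unchanged outside $Q\times I_j$.

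The two strands stay below time $j\theta$ until they reach their tips. They now form one strand whose highest point is the cap, so $\mathcal B(Q,j)$ holds. The original pair of histories is recovered by deleting the hops in $Q\times I_j$. After integrating over the inserted times, the weight is multiplied by at least
$$(2\kappa)^{-k}\,\frac{\theta^k}{k!}\,e^{-2\kappa\ell^d\theta}\ge\ell^{-C\ell}.$$
This proves (14).

In each history, the expected number of hops along $xy$ per unit time is $J_{xy}\operatorname{Tr}\rho(S^1_xS^1_y+S^2_xS^2_y)\le\kappa/2$. So a hop touches $Q$ during $I_j$ with probability at most $C\ell^d\theta=C\ell^{-d}$. Counting the tips at level $j$ cube by cube gives
$$\mathbb E[\mathcal W]\le\frac{nd\ell}L+\sum_Q\Big(3+C+\ell^d\,\mathbb P[\mathcal A(Q,j)]\Big).$$
Average over $j$ and apply (13) and (14). ∎

*Proof of Theorem 3.* Take $\ell=\lfloor c\log\beta/\log\log\beta\rfloor$, with $c>0$ small enough that $\ell^{C\ell+d}\le\beta$ for large $\beta$. Since $L\ge\ell^{d+1}$, Lemma 6.2 gives $\mathbb E[\mathcal W]\le Cn\ell^{-d}$. Lemma 6.1 with $\lambda=\ell^{-d}$ then gives
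$$\Gamma(\beta)\le Cn\,\ell^{-d}\log\ell.$$
Apply this bound at $\beta/2$ and use (3). ∎

**Example 6.3.** Let $J_{xy}=1$, let $\ell$ be odd, and let $L$ be a multiple of $\ell$. Let $\mathsf A$ be the adjacency operator. On $\mathbb Z^d$, the function $G=(d+1-\mathsf A/2)^{-1}\delta_0$ is positive and decays exponentially. Set $b_x=1/G(0)-(d+1)$ on the sublattice $(\ell\mathbb Z)^d$, and $b_x=-(d+1)$ elsewhere. Then $|b_x|\le d+1$.

The one-particle operator is $\mathsf h=-\mathsf A/2-b$. The positive periodic function $f=\sum_{a\in(\ell\mathbb Z)^d}G(\cdot-a)$ satisfies $\mathsf hf\ge-Ce^{-c\ell}f$. By Perron–Frobenius, $\mathsf h\ge-Ce^{-c\ell}$.

Measure energies from the empty state. Since $H$ is a compression of the free boson Hamiltonian, $E_0\ge-Cne^{-c\ell}$. In each cube of side $\ell$ centered on the sublattice, place either no particle or one particle with wave function $G$, translated and truncated to the cube. This gives $2^{n/\ell^d}$ orthonormal vectors, each of energy at most $Cne^{-c\ell}$. By Peierls' inequality,
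$$\Gamma(\beta)/n\ge\ell^{-d}\log2-C\beta e^{-c\ell}.$$
Take $\ell$ to be a large multiple of $\log\beta$. By (3), $\operatorname{Ent}(1/\beta)/n\ge c'(\log\beta)^{-d}$. ⋄

## 7. Final remarks

The main remaining question is the law $\operatorname{Ent}(T)/n\asymp T^d$ for the antiferromagnet in dimension $d\ge2$. Lemma 3.2 bounds a longitudinal correlation by a transverse one. In an ordered phase the first is expected to be comparable to the square of the second, and an estimate of that kind appears to be what is missing. We also do not prove a pointwise bound on the specific heat.

Corollary 2.2 leaves countably many exceptional fields. We expect that there are none for the antiferromagnet on $\mathbb Z^d$. The proof of Theorem 3 does not settle this, because reversing a loop changes the weight when $\Delta\ne0$.

Nothing here applies to frustrated antiferromagnets, such as the Heisenberg model on the kagome lattice. Example 2.3 shows that a bound on the susceptibility alone cannot give the third law for frustrated systems.
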